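# A short proof of the pull-back theorem for Milnor–Witt K-theory of local rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gille, Scully and Zhong proved that $K^{MW}_n(R)$ is the fibre product of $K^M_n(R)$ and $I^n(R)$ over $I^n(R)/I^{n+1}(R)$ when $R$ is a local ring containing an infinite field of characteristic not 2. We deduce this from the Milnor conjectures by an elementary argument. The proof needs no presentation of the higher powers $I^n$, no chain $p$-equivalence theorem and no Panin–Pimenov theorem.

## 1. Introduction

All fields and local rings are commutative and contain $\frac12$. Quadratic forms are nonsingular. For a local ring $(R,\mathfrak m,k)$, let $W$ be the Witt ring and $I$ its fundamental ideal, with $I^n=W$ for $n\le0$.

The graded ring $K^{MW}_*=K^{MW}_*(R)$ is generated by elements $\{a\}$ of degree $1$, for $a\in R^\times$, and a central element $\eta$ of degree $-1$. The relations are
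$$\{ab\}=\{a\}+\{b\}+\eta\{a\}\{b\},\qquad \{a\}\{1-a\}=0\quad(a,1-a\in R^\times),\qquad \eta h=0,$$
where $h=2+\eta\{-1\}$. (These are Morel's signs. The first relation has a sign misprint in the arXiv version of [GSZ].)

Milnor K-theory is $K^M_*=K^{MW}_*/(\eta)$, and Witt K-theory is $K^W_*=K^{MW}_*/(h)$. The assignments $\{a\}\mapsto\langle a\rangle-1\in I^1$ and $\eta\mapsto1\in I^{-1}$ respect the relations and kill $h$. They give surjections of graded rings
$$K^{MW}_*\longrightarrow K^W_*\xrightarrow{\ \theta\ }\bigoplus_{n\in\mathbb Z}I^n .$$
Modulo $\eta$, the map $\theta_n$ becomes Milnor's map $s_n:K^M_n/2\to I^n/I^{n+1}$.

**Theorem** (Gille–Scully–Zhong). *Let $R$ be a field, or a local ring containing an infinite field. For every $n\in\mathbb Z$:*

*(a) the map $K^{MW}_n\to K^M_n\times_{I^n/I^{n+1}}I^n$ is an isomorphism;*

*(b) the map $\theta_n:K^W_n\to I^n$ is an isomorphism;*

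*(c) the sequence $0\to K^W_{n+1}\xrightarrow{\eta}K^{MW}_n\to K^M_n\to0$ is exact.*

*For $n\le1$, part (a) also holds for every local ring with $|k|\ge5$.*

### Earlier proofs

For fields the theorem is due to Morel [Mo], who used the Arason–Elman presentation of $I^n$ [AE]. The proof in [GSZ] repairs a step of Morel's argument and covers local rings. It has three main parts:

1. a chain $p$-equivalence theorem for Pfister forms over local rings;
2. a calculus of symbols in $K^W_*$, leading to $K^W_2\cong I^2$;
3. Gille's extension [Gi] of the Arason–Elman presentation, a separate paper resting on the Milnor conjectures and the Panin–Pimenov isotropy theorem [PP].

I know of no other proof for local rings. The August 2026 version of Déglise's notes [De] refers to [GSZ] even for fields of characteristic not 2. Carlier [Ca] treats fields of characteristic 2.

### What is new

The contribution is the proof. The three parts above are replaced by the following finiteness statement, which concerns only the Witt ring.

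**Proposition 1.** *Let $k_0$ be an infinite field of finite transcendence degree over its prime field. Let $R$ be the localization of a finitely generated $k_0$-algebra at a prime ideal. There are integers $D,e\ge0$ such that*

*(F1) $I^{D+1}=2I^D$;*

*(F2) $2^e$ kills all 2-power torsion in $W$.*

Given this, the argument takes a few lines (§3). The kernel of $\theta_n$ is killed by $2^n$. By the Milnor conjecture and (F1), its elements are divisible in $K^W_n$ by every power of $2$. Then (F2) forces them to vanish.

For fields, results like Proposition 1 go back to Elman and Lam [EL]. We pass to local rings, including singular ones, by completing a square (Lemma 4). This takes the place of the Panin–Pimenov theorem.

The use of $K^W_*$ is Morel's idea, and the reduction to finite cohomological dimension follows Arason and Elman.

### Results used

We use the Milnor conjectures in the following forms.

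**(M1)** *If $R$ is a field [OVV], or a local ring containing an infinite field [Ke, Thm. 7.10], then every $s_n$ is bijective.*

**(M2)** *For a field $L$, one has $K^M_n(L)/2\cong H^n(L,\mathbb Z/2)$* [Vo].

These predate [GSZ], and the earlier proofs also rest on the Milnor conjectures. Statement (M1) describes only the quotients $I^n/I^{n+1}$. It cannot be avoided, since it is part (b) reduced modulo $\eta$.

Everything else we use is textbook material. The facts needed about fields are stated in the proof of Lemma 6. Over a local ring, forms are diagonalizable, a vector of unit value splits off, and Witt cancellation holds [Sc, Ch. 1, §6]. In particular, forms of equal rank and equal Witt class are isometric. Comparing determinants gives
$$\langle a,b\rangle\cong\langle a+b,\,ab(a+b)\rangle\qquad(a,b,a+b\in R^\times).\tag{1}$$
No result of [GSZ], [Gi], [AE] or [Mo] is used.

## 2. Degrees at most one

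In this section $R$ is a field or a local ring with $|k|\ge5$. The first lemma is Witt's classical presentation; see [RS] for more general local rings. We include a proof for completeness.

**Lemma 2.** *Let $f$ map $R^\times$ to an abelian group. Suppose that $f(ab^2)=f(a)$, and that $f(a)+f(b)=f(a+b)+f(ab(a+b))$ whenever $a+b$ is a unit. Then $\sum f(a_i)$ depends only on the isometry class of $\langle a_1,\dots,a_r\rangle$.*

*Proof.* For an orthogonal basis $E=(e_i)$ of a form $q$, put $f(E)=\sum f(q(e_i))$. We compare two such bases $E,E'$ by induction on the rank $r$. Rank one is clear.

Let $r=2$ and $e_1'=xe_1+ye_2$. If $x,y$ are units, then $f(E)=f(E')$ by the hypotheses and comparison of determinants. If $x$ or $y$ is zero, the bases agree up to order and scaling. This settles fields. In the remaining case, $E$ and $E'$ reduce to the same pair of lines in $k^2$. This plane has at least six lines, of which at most two are isotropic. Lift a generator of a third anisotropic line and extend it to an orthogonal basis $E''$. The first case gives $f(E)=f(E'')=f(E')$.

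For $r>2$, write $e_1'=\sum x_ie_i$ and $t_i=q(x_ie_i)$, so that $\sum t_i$ is a unit. Suppose at least two coordinates are nonzero. Then $t_i+t_j$ is a unit for some pair of nonzero coordinates. This is clear if there are exactly two, and otherwise follows from
$$2t_i=(t_i+t_j)+(t_i+t_l)-(t_j+t_l).$$
Replace $e_i,e_j$ by an orthogonal basis of their span containing $x_ie_i+x_je_j$. This preserves $f(E)$ and reduces the number of nonzero coordinates of $e_1'$. Eventually $e_1'$ is a unit multiple of a basis vector, and induction applies to its orthogonal complement. ∎

Put $N_n=\ker\theta_n$. We will repeatedly use the following observation:
$$\text{if $s_n$ is injective, then }N_n=\eta N_{n+1}.\tag{2}$$
Indeed, any $x\in N_n$ then has the form $\eta y$, and $\theta(y)=\theta(x)=0$ as elements of $W$.

The symbol computations below are Morel's, adapted to local rings. In $K^{MW}_*$ put $\langle a\rangle=1+\eta\{a\}$. The first defining relation shows that $\langle a\rangle$ is central and multiplicative in $a$, and that $\{ab\}=\{a\}+\langle a\rangle\{b\}$. Thus $\{1\}=h\{-1\}$ is killed by $\eta$. It follows that $\{1\}=\{1\cdot1\}=2\{1\}$, so
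$$h\{-1\}=\{1\}=0.\tag{3}$$
Let $[a]\in K^W_1$ be the class of $-\{a\}$. Then $\theta[a]=1-\langle a\rangle$, and in $K^W_*$ we have
$$[ab]=[a]+\langle a\rangle[b],\qquad\langle a\rangle=1-\eta[a],\qquad\langle-1\rangle=-1,\qquad 2=\eta[-1].$$

**Lemma 3.** *$N_n=0$ for $n\le1$.*

*Proof.* We check that $a\mapsto[a]$ satisfies the hypotheses of Lemma 2.

First we show $[a^2]=0$. One of $1\pm a$ is a unit, so after replacing $a$ by $-a$ we may assume that $1-a$ is. From $[a]=-\langle a\rangle[a^{-1}]$ we get $[a][1-a^{-1}]=0$. Since $1-a=(-a)(1-a^{-1})$, it follows that $[a][-a]=[a][1-a]=0$. Hence
$$[a^2]=[a](1+\langle a\rangle)=[a](1-\langle-a\rangle)=\eta[a][-a]=0.$$
Therefore $[ab^2]=[a]$.

Next let $c=a+b$ be a unit, and put $u=a/c$, $v=b/c$. Then $[u][v]=0$, so $[uv]=[u]+[v]$ and
$$[a]+[b]=2[c]+\langle c\rangle[uv]=[c]+[cuv]=[c]+[abc].$$

The elements $[a]$ generate $K^W_1$ additively, because $\eta[a][b]=[a]+[b]-[ab]$. Since $[1]=0$, any $x\in N_1$ can be written as $\sum_{i=1}^r[a_i]-\sum_{i=1}^r[b_i]$. The equation $\theta(x)=0$ says that $\langle a_1,\dots,a_r\rangle\cong\langle b_1,\dots,b_r\rangle$. Lemma 2 gives $x=0$.

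For $n\le0$ the map $s_n$ is trivially injective, so (2) finishes the proof. ∎

## 3. Proof of the theorem

We use Proposition 1, which is proved independently in §4.

**Part (b).** First suppose that $R$ satisfies (F1) and (F2), and fix $n\ge1$. By Lemma 3 we may identify $K^W_0$ with $W$, so $K^W_n$ is a $W$-module. The same lemma gives
$$2^nN_n=[-1]^n\eta^nN_n\subseteq[-1]^nN_0=0.\tag{4}$$

Let $m\ge0$. A monomial of degree $n+m$ has the form $[a_1]\cdots[a_m]z$ with $z\in K^W_n$, and each $\eta[a_i]$ lies in $I$. So (M1) and (2) give
$$N_n=\eta^mN_{n+m}\subseteq I^mK^W_n.$$
Take $m=D+n+e$. Then $I^m=2^{n+e}I^D$ by (F1), so every $x\in N_n$ can be written as $x=2^{n+e}y$ with $y\in K^W_n$. Now $\theta(y)$ is 2-power torsion, so $2^ey\in N_n$ by (F2). By (4),
$$x=2^n(2^ey)=0.$$

It remains to reduce to this case. A finite field satisfies (F1) and (F2), since $I^2=0$ and $W$ is finite. Otherwise $R$ contains an infinite field $k_0$ of transcendence degree at most one over its prime field. Then $R$ is the filtered union of the local subrings $A_{A\cap\mathfrak m}$, where $A$ runs over its finitely generated $k_0$-subalgebras. Proposition 1 and (M1) apply to each of these subrings. Both $K^W_n$ and $W$ commute with filtered unions, so $N_n=0$.

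**Parts (a) and (c).** Since $\eta h=0$, there is a commutative diagram with exact rows
$$
\begin{array}{ccccccccc}
&&K^W_{n+1}&\xrightarrow{\ \eta\ }&K^{MW}_n&\longrightarrow&K^M_n&\longrightarrow&0\\
&&\big\downarrow{\scriptstyle\theta_{n+1}}&&\big\downarrow&&\big\downarrow\\
0&\longrightarrow&I^{n+1}&\longrightarrow&I^n&\longrightarrow&I^n/I^{n+1}&\longrightarrow&0.
\end{array}
$$
Surjectivity of $\theta_{n+1}$ makes the map in (a) surjective. Injectivity of $\theta_{n+1}$ makes that map injective, and also gives (c).

**The case $|k|\ge5$, $n\le1$.** Surjectivity follows as above. For $n\le0$, so does injectivity, by Lemma 3.

Suppose $x\in K^{MW}_1$ has trivial image in both $I$ and $K^M_1=R^\times$. By Lemma 3, $x=hy$ for some $y\in K^{MW}_1$. Modulo $\eta$, the element $y$ equals some $\{a\}$, so $x=h\{a\}$. Its image in $R^\times$ is $a^2$, whence $a^2=1$. Since one of $1\pm a$ is a unit, $a=\pm1$. Now (3) gives $x=0$. ∎

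## 4. Proof of Proposition 1

### Three lemmas

The first lemma carries information from fields to local rings. Its induction on dimension is in the spirit of Mahé's bounds for sums of squares [Ma].

**Lemma 4.** *Let $R$ be a noetherian local ring of dimension at most $\delta$. Suppose each of the forms $q_0,\dots,q_\delta$ over $R$ represents $1$ over every residue field $\kappa(\mathfrak p)$, $\mathfrak p\in\operatorname{Spec}R$. Then $q_0\perp\dots\perp q_\delta$ represents $1$ over $R$.*

*Proof.* We use induction on $\delta$. If $\nu$ is nilpotent, then $1+\nu$ is a square, so we may assume that $R$ is reduced. If $\dim R=0$, then $R$ is a field and we are done.

Otherwise $\mathfrak m$ contains a nonzerodivisor. The total ring of fractions of $R$ is a finite product of residue fields, so $q_0$ represents $1$ over it. Clearing denominators gives $q_0(v)=f^2$, with $v$ defined over $R$ and $f\in\mathfrak m$ a nonzerodivisor.

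By induction, $p=q_1\perp\dots\perp q_\delta$ represents $1$ over $R/(f)$. Thus $p(w)=1+2\lambda f$ for some vector $w$ and some $\lambda\in R$. Then
$$q_0(\lambda v)+p(w)=(1+\lambda f)^2,$$
and $1+\lambda f$ is a unit. ∎

The second lemma is the standard general position argument by reflections. A variant appears in [GSZ].

**Lemma 5.** *Let $R$ be local with $k$ infinite. If $q=\langle a_1,\dots,a_r\rangle$ represents a unit $c$, then one can write $c=\sum a_ix_i^2$ with every nonempty subsum a unit.*

*Proof.* Let $c=q(v)$, and let $B$ be the symmetric bilinear form with $B(u,u)=q(u)$. For nonempty $S\subseteq\{1,\dots,r\}$, put $q_S(x)=\sum_{i\in S}a_ix_i^2$. Consider the polynomial
$$P(u)=q(u)\prod_Sq_S\bigl(q(u)v-2B(u,v)u\bigr).$$

Its reduction modulo $\mathfrak m$ is nonzero. To see this, work over an algebraic closure of $k$. Choose $y$ with all $q_S(y)\ne0$, scaled so that $q(y)=c$. Since $q(v-y)+q(v+y)=4c$, we may assume $q(v-y)\ne0$. For $u=v-y$ we have $q(u)v-2B(u,v)u=q(u)y$, so $P(u)\ne0$.

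As $k$ is infinite, $P(u)$ is a unit for some $u\in R^r$. Take $x=v-2B(u,v)q(u)^{-1}u$, the reflection of $v$ along $u$. ∎

A $d$-fold Pfister form is a product $\pi=\langle1,a_1\rangle\otimes\dots\otimes\langle1,a_d\rangle$. Its pure part $\pi'$ is defined by $\pi=\langle1\rangle\perp\pi'$. The third lemma is a well-known consequence of (M2).

**Lemma 6.** *Let $F$ be a field of transcendence degree at most $t$ over its prime field, and let $d=t+3$. The pure part of every $d$-fold Pfister form $\pi$ over $F$ represents $1$.*

*Proof.* The field $L=F(\sqrt{-1})$ has 2-cohomological dimension at most $t+2$ [Se, II.4.2, II.4.4]. By (M2), $K^M_d(L)/2=0$, so $\pi_L\in I^{d+1}(L)$. The Arason–Pfister theorem says that a form in $I^{d+1}(L)$ of rank less than $2^{d+1}$ is hyperbolic [La, X.5.1]. Thus $\pi_L$ is hyperbolic.

If $\pi$ is isotropic, then it is hyperbolic [La, X.1.7], and so contains $\langle1,1\rangle$. If it is anisotropic, it contains some $\langle c,c\rangle$, as does any anisotropic form that becomes isotropic over $F(\sqrt{-1})$ [La, VII.3.1]. A Pfister form representing $c$ satisfies $c\pi\cong\pi$ [La, X.1.8], so again $\pi$ contains $\langle1,1\rangle$. Now cancel $\langle1\rangle$. ∎

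### Proof of (F1)

Let $R$ be as in Proposition 1, and put $\delta=\dim R$. The fields $\kappa(\mathfrak p)$ have bounded transcendence degree, so Lemma 6 holds for all of them with a single $d$. Set $D+1=d(\delta+1)$.

Since $2\in I$, it suffices to show that every Pfister form $\pi=\bigotimes_{j=1}^{D+1}\langle1,a_j\rangle$ lies in $2I^D$. Write $\pi$ as a product of $\delta+1$ Pfister forms, each $d$-fold. Their pure parts are mutually orthogonal subforms of $\pi'$. By Lemmas 4 and 6, *$\pi'$ represents $1$ over $R$*.

The rest is Pfister's classical argument. Put $\pi_j=\bigotimes_{i\le j}\langle1,a_i\rangle$, with $\pi_0=\langle1\rangle$. We claim that
$$\langle c\rangle\pi_j=\pi_j\ \text{ in }W\quad\text{for every unit value $c$ of }\pi_j.\tag{5}$$
This is clear for $j=0$. For $j>0$, Lemma 5 gives $c=c'+a_jc''$, where $c',c''$ are unit values of $\pi_{j-1}$. By induction and (1),
$$\pi_j=\pi_{j-1}\langle c',a_jc''\rangle=\langle c\rangle\,\pi_{j-1}\langle1,a_jc'c''\rangle=\langle c\rangle\pi_j .$$

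Now $\pi'$ is the orthogonal sum of the forms $a_j\pi_{j-1}$. By Lemma 5 we can write $1=u_1+\dots+u_{D+1}$, where each $u_j/a_j$ is a unit value of $\pi_{j-1}$ and all partial sums are units. By (5), $\pi_j=\pi_{j-1}\langle1,u_j\rangle$, so $\pi=\prod_j\langle1,u_j\rangle$ in $W$. Formula (1) gives
$$\langle1,u\rangle\langle1,v\rangle=\langle1,u+v\rangle\langle1,uv\rangle\qquad(u,v,u+v\in R^\times).$$
Applying this $D$ times yields $\pi\in\langle1,\sum u_j\rangle I^D=2I^D$. ∎

### Proof of (F2)

Let $G$ be the group of units $c$ such that $\langle c\rangle$ acts as the identity on $I^{D+1}$. It contains the squares. We first show that *every unit which is a sum of squares lies in $G$.*

Suppose that $b\in G$ and that $c=1+b$ is a unit. Put $z=1-\langle c\rangle\in I$. By (1), $(1+\langle b\rangle)z=0$. On the other hand, $1+\langle b\rangle$ acts as $2$ on $zI^D\subseteq I^{D+1}$. So (F1) gives
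$$zI^{D+1}=2zI^D=(1+\langle b\rangle)zI^D=0,$$
that is, $c\in G$. Thus a sum of two elements of $G$ lies in $G$ whenever it is a unit. Lemma 5 now gives the claim.

If some power of $2$ vanishes in $W$, then (F2) is trivial, so assume otherwise. Put $e=D+1$. Since $2^e\in I^{D+1}$, we have $2^e\langle w\rangle=2^e$ for all $w\in G$.

Let $q=\langle a_1,\dots,a_r\rangle$ satisfy $2^sq=0$ in $W$, with $s\ge1$. We prove $2^eq=0$ by induction on $r$. The case $r=0$ is trivial, and $r=1$ is excluded by our assumption.

Let $r\ge2$. The sum of $2^s$ copies of $q$ is hyperbolic. By cancellation, the complement of its first summand $\langle a_1\rangle$ represents $-a_1$. Lemma 5 gives
$$-a_1=a_1w+a_2w_2+\dots+a_rw_r,$$
where $w,w_2,\dots,w_r$ are sums of squares, and where $w_2,\dots,w_r$ and $\sum_{i\ge2}a_iw_i$ are units. Put $w_1=1+w$. Then $\sum_{i\ge2}a_iw_i=-a_1w_1$, so $w_1$ is also a unit, and all $w_i$ lie in $G$.

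The form $\tilde q=\langle a_1w_1,\dots,a_rw_r\rangle$ therefore satisfies $2^e\tilde q=2^eq$. In particular it is 2-power torsion. Its last $r-1$ entries represent $-a_1w_1$, so it is Witt equivalent to a form of rank $r-2$. By induction, $2^eq=2^e\tilde q=0$. ∎

This proves Proposition 1 and completes the proof of the theorem.

## References

[AE] J. K. Arason, R. Elman, *Powers of the fundamental ideal in the Witt ring*, J. Algebra 239 (2001), 150–160.

[Ca] R. Carlier, *Milnor–Witt K-theory and Witt K-theory of a field*, arXiv:2306.16985.

[De] F. Déglise, *Notes on Milnor–Witt K-theory*, arXiv:2305.18609, version of August 2026.

[EL] R. Elman, T. Y. Lam, *Quadratic forms under algebraic extensions*, Math. Ann. 219 (1976), 21–42.

[Gi] S. Gille, *On quadratic forms over semilocal rings*, Trans. Amer. Math. Soc. 371 (2019), 1063–1082.

[GSZ] S. Gille, S. Scully, C. Zhong, *Milnor–Witt K-groups of local rings*, Adv. Math. 286 (2016), 729–753; arXiv:1501.07631.

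[Ke] M. Kerz, *The Gersten conjecture for Milnor K-theory*, Invent. Math. 175 (2009), 1–33.

[La] T. Y. Lam, *Introduction to Quadratic Forms over Fields*, Grad. Stud. Math. 67, Amer. Math. Soc., 2005.

[Ma] L. Mahé, *Level and Pythagoras number of some geometric rings*, Math. Z. 204 (1990), 615–629; erratum, 209 (1992), 481–483.

[Mo] F. Morel, *Sur les puissances de l'idéal fondamental de l'anneau de Witt*, Comment. Math. Helv. 79 (2004), 689–703.

[OVV] D. Orlov, A. Vishik, V. Voevodsky, *An exact sequence for $K^M_\ast/2$ with applications to quadratic forms*, Ann. of Math. 165 (2007), 1–13.

[PP] I. Panin, K. Pimenov, *Rationally isotropic quadratic spaces are locally isotropic: II*, Doc. Math., Extra Volume Suslin (2010), 515–523.

[RS] R. Rogers, M. Schlichting, *On the presentation of the Grothendieck–Witt group of symmetric bilinear forms over local rings*, Math. Z. 307 (2024).

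[Sc] W. Scharlau, *Quadratic and Hermitian Forms*, Springer, 1985.

[Se] J.-P. Serre, *Galois Cohomology*, Springer, 1997.

[Vo] V. Voevodsky, *Motivic cohomology with $\mathbb Z/2$-coefficients*, Publ. Math. IHÉS 98 (2003), 59–104.
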